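\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\B}{\mathbb{B}}
\newcommand{\hB}{\widehat{\mathbb{B}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fca}{\mathcal{F}}
\newcommand{\Gca}{\mathcal{G}}
\newcommand{\inc}{\operatorname{Inc}}
\newcommand{\intent}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\gri}{\boldsymbol{i}}
\newcommand{\gra}{\boldsymbol{a}}

\title[A short proof of a deviation inequality]{A short proof of a deviation
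inequality for Banach-valued $U$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Giraudo's deviation inequality for degenerate
$U$-statistics with values in a smooth Banach space. The conditional variation
of a $U$-statistic of order $m$ is the norm of a $U$-statistic of order $m-1$
with values in a Bochner space, so that an ordinary martingale inequality can
be iterated. The proof gives an explicit constant and does not need identically
distributed data.
\end{abstract}

\maketitle

\section{Deviation inequalities for degenerate $U$-statistics}

\subsection{Introduction and motivation}

Tail bounds of polynomial order turn integrability assumptions into rates of
convergence and tightness estimates. This note is about such a bound for
$U$-statistics. Let $(\xi_j)_{j\geq1}$ be independent random variables with
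values in a measurable space $S$, and let $\mu_j$ be the law of $\xi_j$. Write
$\intent{1,m}=\{1,\dots,m\}$, let $\inc_n^m$ be the set of tuples
$\gri=(i_1,\dots,i_m)$ with $1\leq i_1<\dots<i_m\leq n$, and put
$\xi_{\gri}=(\xi_{i_1},\dots,\xi_{i_m})$. Given measurable kernels $h_{\gri}$
from $S^m$ to a Banach space $\B$, consider
\begin{equation}
U_n=\sum_{\gri\in\inc_n^m}h_{\gri}(\xi_{\gri}).
\end{equation}

The maximum of a martingale is controlled by its increments and its conditional
variation; see \cite{Bur,Nag} for real martingales and \cite{Pin,Gir19} for
martingales in smooth spaces. Giraudo \cite[Theorem~1.3]{Gir24} obtained a
counterpart for $\max_{n\leq N}\norm{U_n}$, and applied it to rates in the
strong law, to a H\"olderian invariance principle and to incomplete
$U$-statistics.

The difficulty in arguing by induction on $m$ is that the conditional variation
of $(U_n)$ does not look like a $U$-statistic. To get around this,
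\cite{Gir24} proves a good-$\lambda$ inequality for conditional moments of
martingales, involving an independent copy of the data. The induction is then
run on a more general statement, with additional variables and a varying
conditioning $\sigma$-algebra.

Two observations make all of this unnecessary. First, the conditional variation
\emph{is} the norm of a $U$-statistic of lower order in the same data. For
$m=2$,
\[
\sum_{j\leq N}\E\Big[\Big\|\sum_{i<j}h_{i,j}(\xi_i,\xi_j)\Big\|^p\,\Big|\,
\xi_1,\dots,\xi_{j-1}\Big]
=\sum_{j\leq N}\int\Big\|\sum_{i<j}h_{i,j}(\xi_i,x)\Big\|^p d\mu_j(x)
=\Big\|\sum_{i\leq N}\widehat h_i(\xi_i)\Big\|_{L^p}^p,
\]
where $\widehat h_i(y)$ is the function $(j,x)\mapsto\ind{i<j}h_{i,j}(y,x)$.
Second, if tails are replaced by the truncated moments $\E\min\{\cdot,t\}^q$,
then the martingale inequality has the same functional on both sides and can
be iterated as it stands. Apart from Fubini's theorem and basic facts on
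Bochner spaces, the only result used without proof is the classical inequality
\eqref{eq:type}, which is also the starting point of \cite{Gir24}.

\subsection{The deviation inequality and its truncated moment form}

Vector-valued functions are assumed to be strongly measurable. For separable
spaces this is the same as Borel measurability.

\begin{Definition}
The kernel $h_{\gri}$ is degenerate if $h_{\gri}(\xi_{\gri})$ is integrable and
$\E[h_{\gri}(\xi_{\gri})\mid\xi_{i_k},k\neq\ell]=0$ for every
$\ell\in\intent{1,m}$.
\end{Definition}

By independence, this means that $\int h_{\gri}(x)\,d\mu_{i_\ell}(x_\ell)=0$
for almost every choice of the other coordinates of $x$.

\begin{Definition}
Let $1<r\leq2$. A Banach space is $r$-smooth if, for some equivalent norm
$|\cdot|$ and some constant $c$, one has $|x+sy|+|x-sy|\leq2+cs^r$ whenever
$|x|=|y|=1$ and $s>0$.
\end{Definition}

By a theorem of Assouad \cite{Ass} (see also Pisier \cite{Pis}), if $\B$ is
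$r$-smooth and $1<p\leq r$, then there is a constant $C\geq1$ such that
\begin{equation}\label{eq:type}
\E\Big\|\sum_{j=1}^nD_j\Big\|^p\leq C\sum_{j=1}^n\E\norm{D_j}^p
\end{equation}
for every finite sequence of $\B$-valued martingale differences in $L^p$. A
space satisfying \eqref{eq:type} is said to have \emph{martingale type $p$ with
constant $C$}.

Fix $N\geq m\geq1$. For $J\subset\intent{1,m}$, let
$\gri_J=(i_\ell)_{\ell\in J}$, and for $\gra\in\inc_N^{|J|}$ define
\begin{equation}\label{eq:Y}
Y_{J,\gra}=\Big(\sum_{\gri\in\inc_N^m:\ \gri_J=\gra}
\E\big[\norm{h_{\gri}(\xi_{\gri})}^p\mid\xi_{\gra}\big]\Big)^{1/p}.
\end{equation}
For $J=\intent{1,m}$ this is $\norm{h_{\gra}(\xi_{\gra})}$. For $J=\emptyset$
the only $\gra$ is the empty tuple, and we get the number
$Y_\emptyset=(\sum_{\gri}\E\norm{h_{\gri}(\xi_{\gri})}^p)^{1/p}$. Here is the
result to be proved.

\begin{Theorem}[{\cite[Theorem~1.3]{Gir24}}]\label{thm:dev}
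Let $\B$ be a separable $r$-smooth Banach space and let $1<p\leq r\leq2$.
Suppose that $(\xi_j)_{j\geq1}$ is i.i.d.\ and that the kernels are degenerate.
Then, for all $t,q>0$,
\begin{multline}\label{eq:dev}
\PP\Big(\max_{m\leq n\leq N}\norm{U_n}>t\Big)
\leq K\sum_{\emptyset\neq J\subset\intent{1,m}}\ \sum_{\gra\in\inc_N^{|J|}}
\int_0^1u^{q-1}\,\PP(Y_{J,\gra}>tu)\,du\\
+Kt^{-q}\Big(\sum_{\gri\in\inc_N^m}\E\norm{h_{\gri}(\xi_{\gri})}^p\Big)^{q/p},
\end{multline}
where $K$ depends only on $m$, $p$, $q$ and $\B$.
\end{Theorem}

In \cite{Gir24}, the term $J=\intent{1,m}$ is displayed separately, and the
conditional expectations in \eqref{eq:Y} are written
$\E[\norm{h_{\gri}(\xi_1,\dots,\xi_m)}^p\mid\xi_\ell,\ell\in J]$. For i.i.d.\
data this does not change the law of $Y_{J,\gra}$, so the two statements are
the same.

We obtain Theorem~\ref{thm:dev} from the following form of it. For $t,q>0$, let
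\begin{equation}\label{eq:Phi}
\Phi(x)=\min\{x,t\}^q,\qquad \kappa=2\cdot3^q\,(2\cdot3^qC)^{q/p}.
\end{equation}

\begin{Theorem}\label{thm:main}
Let $\B$ have martingale type $p\in(1,2]$ with constant $C\geq1$. Suppose that
the $\xi_j$ are independent, that the kernels are degenerate and that
$Y_\emptyset<\infty$. Then, for all $t,q>0$,
\begin{equation}\label{eq:main}
\E\,\Phi\Big(\max_{m\leq n\leq N}\norm{U_n}\Big)\leq
\kappa^m\sum_{J\subset\intent{1,m}}\ \sum_{\gra\in\inc_N^{|J|}}
\E\,\Phi(Y_{J,\gra}).
\end{equation}
\end{Theorem}

It yields \eqref{eq:dev} with $K=\max\{1,q\}\kappa^m$, whether or not the
$\xi_j$ have the same law.

\subsection{A moment inequality}

Letting $t\to\infty$ in \eqref{eq:main}, we recover by monotone convergence the
Rosenthal-type bound of \cite[Corollary~1.8]{Gir24}.

\begin{Corollary}
Under the assumptions of Theorem~\ref{thm:main}, for every $q>0$,
\[
\E\max_{m\leq n\leq N}\norm{U_n}^q\leq
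\kappa^m\sum_{J\subset\intent{1,m}}\ \sum_{\gra\in\inc_N^{|J|}}
\E\,Y_{J,\gra}^q.
\]
\end{Corollary}

The proof below is indebted to the following earlier work.
\begin{itemize}
\item Proposition~\ref{prop:mart} is not new. For real martingales and $p=2$ it
is contained, up to the constant, in Burkholder's \cite[Theorem~21.1]{Bur}, and
a Banach-valued version for tails is \cite[Theorem~1.3]{Gir19}. We prove it in
full, by the good-$\lambda$ method of Burkholder and Gundy \cite{BG,Bur}.
\item Gin\'e, Lata{\l}a and Zinn \cite{GLZ} proved Rosenthal inequalities
indexed by the subsets $J$ by induction on the order. At the end of their
Section~2.2 they indicate an induction in which partial sums are regarded as
$L^2$-valued. Related changes of norm are used by Adamczak \cite{Ada} and by
Gin\'e and Mason \cite{GM}. These arguments bound moments of decoupled
statistics, whereas no decoupling is used here.
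\item The plan of combining a martingale inequality with an induction over a
class of Banach spaces is that of \cite{Gir22,Gir24}. The auxiliary space in
\cite{Gir24} is an $\ell^p$-sum over the last index. The one used here also
carries the last \emph{argument} of the kernel, and this is what removes the
conditioning.
\end{itemize}

\section{Proofs}

\subsection{A good-$\lambda$ inequality for Banach-valued martingales}

Two properties of $\Phi$ will be used: for a random variable $Y\geq0$,
\begin{equation}\label{eq:props}
\E\,\Phi(Y)=\int_0^tq\lambda^{q-1}\,\PP(Y>\lambda)\,d\lambda,
\qquad\text{and}\qquad \Phi(cx)\leq c^q\Phi(x)\ \text{ for }c\geq1.
\end{equation}

\begin{Proposition}\label{prop:mart}
Let $\B$ have martingale type $p$ with constant $C\geq1$, and let
$D_1,\dots,D_N$ be $\B$-valued martingale differences in $L^p$ for a filtration
$(\Fca_j)_{j\geq0}$. For $0\leq n\leq N$, put
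\[
S_n=\sum_{j\leq n}D_j,\qquad M_n=\max_{0\leq k\leq n}\norm{S_k},\qquad
\sigma_n=\Big(\sum_{j\leq n}\E\big[\norm{D_j}^p\mid\Fca_{j-1}\big]\Big)^{1/p}.
\]
Then
\begin{equation}\label{eq:mart}
\E\,\Phi(M_N)\leq\kappa\Big(\E\,\Phi(\sigma_N)
+\sum_{j=1}^N\E\,\Phi(\norm{D_j})\Big).
\end{equation}
\end{Proposition}

\begin{proof}
Let $\delta=(2\cdot3^qC)^{-1/p}\leq1$. For $\lambda>0$, define
\[
A_j=\{\lambda<M_{j-1}\leq3\lambda,\ \sigma_j\leq\delta\lambda\}\in\Fca_{j-1},
\qquad Z=\sum_{j=1}^N\ind{A_j}D_j.
\]
The sum $\sum_j\ind{A_j}(\sigma_j^p-\sigma_{j-1}^p)$ is at most
$(\delta\lambda)^p$, and it vanishes when $M_N\leq\lambda$. Hence, by
\eqref{eq:type},
\[
\E\norm{Z}^p\leq C\,\E\sum_{j=1}^N\ind{A_j}(\sigma_j^p-\sigma_{j-1}^p)
\leq C(\delta\lambda)^p\,\PP(M_N>\lambda).
\]
Suppose that $M_N>3\lambda$, $\sigma_N\leq\delta\lambda$ and
$\max_j\norm{D_j}\leq\lambda$. Let $\tau$ and $\rho$ be the first times at
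which $\norm{S_n}$ exceeds $\lambda$ and $3\lambda$, respectively. Then $A_j$
occurs exactly for $\tau<j\leq\rho$, and $\norm{S_\tau}\leq2\lambda$, so that
$\norm{Z}=\norm{S_\rho-S_\tau}>\lambda$. Markov's inequality now gives
\[
\PP(M_N>3\lambda)\leq C\delta^p\,\PP(M_N>\lambda)+\PP(\sigma_N>\delta\lambda)
+\sum_{j=1}^N\PP(\norm{D_j}>\lambda).
\]
Integrating against $q\lambda^{q-1}d\lambda$ on $(0,t)$ and using
\eqref{eq:props}, we get
\[
3^{-q}\,\E\,\Phi(M_N)\leq\E\,\Phi(M_N/3)\leq C\delta^p\,\E\,\Phi(M_N)
+\delta^{-q}\,\E\,\Phi(\sigma_N)+\sum_{j=1}^N\E\,\Phi(\norm{D_j}).
\]
Since $\Phi$ is bounded and $C\delta^p=3^{-q}/2$, the first term on the right
can be absorbed on the left. This gives \eqref{eq:mart}, because
$\kappa=2\cdot3^q\delta^{-q}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Notation}

We treat an index and the corresponding argument as one variable. Let
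\[
T=\intent{1,N}\times S,\qquad \nu=\sum_{j=1}^N\delta_j\otimes\mu_j,\qquad
\hB=L^p(\nu;\B).
\]
The kernels form a single function $h\in L^p(\nu^m;\B)$, whose value at
$((i_1,x_1),\dots,(i_m,x_m))$ is $h_{\gri}(x_1,\dots,x_m)$ if
$\gri\in\inc_N^m$ and $0$ otherwise. A function that arises in this way from
degenerate kernels will be called \emph{admissible of order $m$}, and we write
$U_n(h)$ for its $U$-statistic. For $J\subset\intent{1,m}$, set
\[
R_J(h)=\int_{T^J}\Phi\bigg(\Big(\int_{T^{J^c}}\norm{h}^p\,d\nu^{J^c}
\Big)^{1/p}\bigg)\,d\nu^J,
\]
where an integration over no variable is omitted. At the point
$((a_\ell,\xi_{a_\ell}))_{\ell\in J}$, the inner integral equals $Y_{J,\gra}^p$
if $\gra$ is increasing, and $0$ otherwise. Thus
$R_J(h)=\sum_{\gra}\E\,\Phi(Y_{J,\gra})$, and \eqref{eq:main} becomes
\begin{equation}\label{eq:claim}
\E\,\Phi\Big(\max_{n\leq N}\norm{U_n(h)}\Big)
\leq\kappa^m\sum_{J\subset\intent{1,m}}R_J(h).
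\end{equation}

\subsubsection{Induction on the order}

We prove \eqref{eq:claim} simultaneously for all spaces of martingale type $p$
with constant $C$. An admissible function of order $0$ is understood to be a
vector $h$, with $U_n(h)=h$. In that case both sides equal $\Phi(\norm{h})$.

Let $h$ be admissible of order $m\geq1$. We can either freeze its last variable
or move it into the Banach space: for $y\in T^{m-1}$ and $z\in T$, put
\[
h^z(y)=h(y,z)\in\B,\qquad \widehat h(y)=h(y,\cdot)\in\hB.
\]
By Fubini's theorem, $h^z$ is admissible of order $m-1$ for $\nu$-almost every
$z$. By Lemma~\ref{lem:bochner}, $\widehat h$ is then admissible of order $m-1$
as well, and $\hB$ has martingale type $p$ with constant $C$. Moreover, for
$J\subset\intent{1,m-1}$, the definition of $R_J$ gives
\begin{equation}\label{eq:R}
R_J(\widehat h)=R_J(h),\qquad
\int_TR_J(h^z)\,d\nu(z)=R_{J\cup\{m\}}(h).
\end{equation}

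Let $V(z)=U_N(h^z)$, so that $V=U_N(\widehat h)$ almost surely in $\hB$.
Explicitly,
\[
V(j,x)=\sum_{\gra\in\inc_{j-1}^{m-1}}h_{(\gra,j)}(\xi_{\gra},x),
\]
which involves only $x$ and $\xi_1,\dots,\xi_{j-1}$. Put $D_j=V(j,\xi_j)$ and
$\Fca_j=\sigma(\xi_1,\dots,\xi_j)$. Then $U_n(h)=\sum_{j\leq n}D_j$, and the
$D_j$ are martingale differences by degeneracy in the last variable. Since
$\xi_j$ is independent of $\Fca_{j-1}$,
\[
\sigma_N^p=\int_T\norm{V(z)}^p\,d\nu(z)=\big\|U_N(\widehat h)\big\|_{\hB}^p,
\qquad
\sum_{j=1}^N\E\,\Phi(\norm{D_j})=\int_T\E\,\Phi(\norm{U_N(h^z)})\,d\nu(z).
\]
We apply Proposition~\ref{prop:mart}, then the induction hypothesis to
$\widehat h$ and to $h^z$, and finally \eqref{eq:R}:
\begin{align*}
\E\,\Phi\Big(\max_{n\leq N}\norm{U_n(h)}\Big)
&\leq\kappa\Big(\E\,\Phi\big(\big\|U_N(\widehat h)\big\|_{\hB}\big)
+\int_T\E\,\Phi(\norm{U_N(h^z)})\,d\nu(z)\Big)\\
&\leq\kappa^m\sum_{J\subset\intent{1,m-1}}
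\Big(R_J(\widehat h)+\int_TR_J(h^z)\,d\nu(z)\Big)
=\kappa^m\sum_{J\subset\intent{1,m}}R_J(h).
\end{align*}
This is \eqref{eq:claim}. \qed

\subsection{Proof of Theorem~\ref{thm:dev}}

If $Y_\emptyset=\infty$, the right-hand side of \eqref{eq:dev} is infinite.
Otherwise Theorem~\ref{thm:main} applies, by \eqref{eq:type}. For any random
variable $Y\geq0$, Markov's inequality and \eqref{eq:props} give
\[
\PP(Y>t)\leq t^{-q}\,\E\,\Phi(Y)=q\int_0^1u^{q-1}\,\PP(Y>tu)\,du.
\]
Divide \eqref{eq:main} by $t^q$. Use the inequality above on the left, the
equality for the terms with $J\neq\emptyset$, and
$\Phi(Y_\emptyset)\leq Y_\emptyset^q$ for the remaining term. This gives
\eqref{eq:dev} with $K=\max\{1,q\}\kappa^m$. \qed

\appendix
\section{Elementary properties of Bochner spaces}

The following facts are standard (see \cite{HNVW}), and we include the
argument for convenience.

\begin{Lemma}\label{lem:bochner}
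Let $(\Omega,\PP)$ be any probability space, let $(T,\nu)$ be a finite measure
space, and let $\hB=L^p(\nu;\B)$. Write $\widehat f(\omega)=f(\omega,\cdot)$.
\begin{enumerate}
\item The map $f\mapsto\widehat f$ is an isometry from
$L^p(\PP\otimes\nu;\B)$ onto $L^p(\PP;\hB)$. For a sub-$\sigma$-algebra
$\Gca$, one has $\E[\widehat f\mid\Gca]=\widehat g$ if and only if
$\E[f(\cdot,z)\mid\Gca]=g(\cdot,z)$ for $\nu$-almost every $z$.
\item If $\B$ has martingale type $p$ with constant $C$, then so does $\hB$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The functions $\ind{A}(\omega)\ind{E}(z)b$, with $b\in\B$, span a dense
subspace of each of $L^p(\PP\otimes\nu;\B)$, $L^p(\PP;\hB)$ and
$L^p(\nu;L^p(\PP;\B))$. The three norms agree by Fubini's theorem, which
identifies the three spaces. Conditioning on $\Gca$ is a contraction on the
second space and, when done for each $z$, on the third. Both contractions send
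$\ind{A}\ind{E}b$ to $\PP(A\mid\Gca)\ind{E}b$, so they coincide.

(2) Martingale differences are characterized by $\E[D_j\mid\Fca_j]=D_j$ and
$\E[D_j\mid\Fca_{j-1}]=0$. By (1), if these relations hold in $\hB$, then they
hold for $D_j(\cdot,z)$ for almost every $z$. Apply \eqref{eq:type} for each
such $z$ and integrate with respect to $\nu$.
\end{proof}

\end{document}
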